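# Edge finite elements for the three-dimensional Maxwell equations with sign-changing coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the time-harmonic Maxwell equations in two media separated by a polyhedral interface in $\mathbb R^3$. Both the permittivity and the permeability may change sign across the interface. We show that any shape-regular mesh sequence fitted to the materials can be refined so that standard Nédélec elements of any degree are quasi-optimal and spectrally correct. The only requirement is that each contrast lie outside the convex hull of an associated essential spectrum. For an isotropic polyhedral inclusion, this is exactly the range in which the continuous problem is Fredholm. No symmetry of the geometry, restriction on its angles, or regularity of the solution is needed. The key tool is a refinement near the interface that leaves the interface triangles undivided and makes discrete harmonic fields almost harmonic.

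## 1. Introduction

This paper is about the edge element approximation of
$$\tilde\mu A+\nabla\times(\tilde\kappa\,\nabla\times A)=f\ \text{ in }D,\qquad A\times n=0\ \text{ on }\partial D,\tag{1.1}$$
when the coefficients have opposite signs on the two sides of an interface. Ern and Guermond [14] derived optimal error estimates for (1.1) in heterogeneous materials, using only the regularity provided by the equation. Their analysis requires the values of the coefficients to stay in a complex half-plane. This excludes a lossless metal or negative-index material in contact with a dielectric, and the constants blow up as the losses vanish.

Without that assumption, (1.1) is Fredholm when the contrasts avoid certain critical sets, as shown by Bonnet-Ben Dhia, Chesnel and Ciarlet [5]. The Galerkin method does not inherit this property, and its stability depends on the mesh near the interface [9, 20]. On general meshes, convergence is known for contrasts beyond a mesh-dependent threshold [6, 9, 24]. For scalar problems in two dimensions, Bonnet-Ben Dhia, Carvalho and Ciarlet [4] reach the sharp range with locally symmetric meshes, when the angles are rational multiples of $\pi$. Halla [18] uses such meshes for two-dimensional Maxwell eigenproblems. In three dimensions, Ciarlet [10] analyzes edge elements with one sign-changing coefficient, assuming that the associated discrete scalar problem is stable. To our knowledge, no meshes were known that provide this stability over the whole admissible range for general polyhedra, even for the scalar problem. This obstacle has motivated methods that change the formulation [1, 8, 11, 19].

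We construct such meshes, and we keep the standard formulation and the standard elements. The novelty is to abandon symmetry. We refine the cells near the interface $M$ times in each direction, but we do not divide the interface triangles. The discrete energy on each side then matches the exact one up to a factor arbitrarily close to one, so that discretization cannot reverse the balance between the two sides. The base meshes may be graded, and the refinement may be confined to any fixed neighborhood of the interface. For an isotropic polyhedral inclusion, the outcome is that *edge elements are stable on these meshes, for all large $M$, if and only if the continuous problem is well-posed*.

The paper is organized as follows. The meshes are defined in §2, and the critical contrasts in §3. The central estimate, Theorem 4.4, is proved in §4. The main results are Theorem 5.2 (stability), Theorem 5.3 (error estimate), Corollary 5.4 (sharpness) and Theorem 6.1 (spectral correctness for dispersive media).

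## 2. Preliminaries

### 2.1 Functional spaces

Let $D\subset\mathbb R^3$ be a bounded, connected Lipschitz polyhedron, partitioned into two open Lipschitz polyhedra $D_1,D_2$. No assumption is made on their topology. We assume that $\Sigma:=\partial D_1\cap\partial D_2$ is a two-dimensional manifold whose boundary, possibly empty, is $\Sigma\cap\partial D$. The main example is an inclusion, $\overline{D_2}\subset D$.

All spaces are complex. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$, and we equip $V:=H_0(\mathrm{curl};D)$ with its graph norm $\|\cdot\|_V$. The space $H^1_0(D\setminus\Sigma)$ consists of the members of $H^1_0(D)$ that vanish on $\Sigma$. We use the same notation for scalar- and vector-valued Sobolev spaces.

**Theorem 2.1 (Regular potentials).** *Let $O\subset\mathbb R^3$ be a bounded Lipschitz open set.*

1. *Every $v\in H_0(\mathrm{curl};O)$ can be written $v=\psi+\nabla p$, where $\psi,p\in H^1_0(O)$ depend linearly and continuously on $v$.*
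2. *The space $\nabla\times H_0(\mathrm{curl};O)=\nabla\times H^1_0(O)$ is closed. It has finite codimension in the space of divergence-free $L^2$ fields with zero normal trace.*
3. *The spaces $\nabla H^1(O)$ and $\nabla H^1_0(O)$ have finite codimension in the curl-free fields of $L^2(O)$ and of $H_0(\mathrm{curl};O)$, respectively.*

*Proof.* See Costabel and McIntosh [12]. ∎

### 2.2 Finite elements and commuting quasi-interpolation

Fix $k\ge0$. For a matching tetrahedral mesh $\mathcal T$, let
$$P^{\rm g}(\mathcal T)\subset H^1_0(D),\qquad P^{\rm c}(\mathcal T)\subset V,\qquad P^{\rm d}(\mathcal T)\subset H_0(\mathrm{div};D)$$
be the Lagrange space of degree $k+1$ and the Nédélec and Raviart–Thomas spaces of index $k$. Gradients of members of $P^{\rm g}$ and curls of members of $P^{\rm c}$ are piecewise polynomials of degree at most $k$.

**Theorem 2.2 (Commuting projections).** *On a shape-regular mesh sequence there are projections $J^{\rm g},J^{\rm c},J^{\rm d}$ from $L^2(D)$ onto these spaces that are uniformly bounded in $L^2$. They satisfy $\nabla J^{\rm g}=J^{\rm c}\nabla$ on $H^1_0(D)$ and $\nabla\times J^{\rm c}=J^{\rm d}\nabla\times$ on $V$, and $J^{\rm d}$ maps divergence-free fields of $H_0(\mathrm{div};D)$ to divergence-free fields. They converge strongly to the identity, and $\|\psi-J\psi\|\le ch\|\nabla\psi\|$ for $\psi\in H^1_0(D)$.*

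*Proof.* See [14, §2.4] and the references therein. ∎

We drop the superscript on $J$ when it is clear from the context.

### 2.3 Recessed meshes

We start from a shape-regular sequence of matching *base meshes* $(\mathcal T_H)$, with maximal mesh size $H\to0$, that resolve $D_1$ and $D_2$. We assume that a simplex whose vertices all lie on $\Sigma$ is contained in $\Sigma$. One barycentric subdivision ensures this. Let $\ell$ be the continuous piecewise affine function equal to $0$ at the vertices on $\Sigma$ and to $1$ at the others. Then $\{\ell=0\}=\Sigma$.

Number the vertices so that those on $\Sigma$ come first. In a cell with barycentric coordinates $\lambda_0,\dots,\lambda_3$, listed in this order, set $x_i:=\lambda_i+\dots+\lambda_3$ for $i=1,2,3$. Let $M\ge2$ be a power of two. The planes $x_i\in\mathbb Z/M$ and $x_i-x_j\in\mathbb Z/M$ cut the cell into $M^3$ tetrahedra. This is Freudenthal's edgewise subdivision [13], and we denote the resulting mesh by $\mathcal T_H^{[M]}$. These meshes are matching, nested, and shape-regular uniformly in $M$. Each cell of $\mathcal T_H^{[M]}$ is subdivided edgewise by $\mathcal T_H^{[mM]}$.

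On a base cell that touches $\Sigma$, the function $\ell$ is one of the $x_i$. Hence the *layer* $L_M:=\{\ell\le1/M\}$ is a union of cells of $\mathcal T_H^{[M]}$, each of which has a vertex on $\Sigma$. We set
$$Y_M:=\{\psi\text{ continuous and piecewise affine on }\mathcal T_H^{[M]}:\ \psi=0\text{ on }\partial D\cup L_M\}.$$
Note that $Y_M\subset Y_{2M}\subset H^1_0(D\setminus\Sigma)$.

Let $\rho\in(0,\infty]$, and call a base cell *near* if its distance to $\Sigma$ is at most $\rho$. The **recessed mesh** $\mathcal T_h=\mathcal T_H^{M,\rho}$ is built in three steps.

1. In the near cells, keep the cells of $\mathcal T_H^{[M]}$ that are not in $L_M$. Leave the simplices of $\mathcal T_H$ contained in $\Sigma$ undivided.
2. For each base face $S$, and then each base cell $S$, that meets $\Sigma$ without being contained in it, the boundary of the convex polytope $S\cap L_M$ is already triangulated. Join this triangulation to the centroid of the polytope.
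3. Treat in the same way each remaining base face, and then each remaining base cell, whose boundary has been subdivided.

**Lemma 2.3 (Recessed meshes).** *The mesh $\mathcal T_h$ is a matching refinement of $\mathcal T_H$ with the same triangles on $\Sigma$. For fixed $M$, the sequence $(\mathcal T_h)$ is shape-regular. The meshes $\mathcal T_H^{M,\rho}$ and $\mathcal T_H^{M,\infty}$ coincide on the near cells, and the members of $Y_M$ are piecewise affine on $\mathcal T_H^{M,\infty}$. If the base meshes are quasi-uniform, then*
$$\#\mathcal T_h\le\big(1+cM^3(\rho+H)\big)\,\#\mathcal T_H .$$

*Proof.* Each base face is triangulated once, before the cells that contain it, so the mesh is matching. Each base cell is split according to the affine image of one of finitely many patterns, which depend only on $M$ and have at most $cM^3$ pieces. Only the near cells and their neighbors are split. Finally, the members of $Y_M$ vanish on the region treated in Step 2. ∎

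From now on, $C$ denotes constants independent of $H$, $M$ and $\rho$, whereas $C_M$ may depend on $M$. Limits are taken as $H\to0$ with $M$ and $\rho$ fixed.

## 3. Maxwell's equations

### 3.1 The model problem

Let $\mu_*$ and $\kappa_*$ be fixed, bounded, real symmetric, uniformly positive definite tensor fields that are constant on each base cell. Each medium may thus be anisotropic and composite. Given $\mathbf p=(\mu_1,\mu_2,\kappa_1,\kappa_2)\in(\mathbb C\setminus\{0\})^4$, we set
$$\tilde\mu:=\mu_j\mu_*,\qquad\tilde\kappa:=\kappa_j\kappa_*\qquad\text{in }D_j .$$
In the time-harmonic regime, $\tilde\mu$ is $-\omega^2$ times the permittivity and $\tilde\kappa$ is the inverse of the permeability. Let
$$b(A,v):=(\tilde\kappa\nabla\times A,\nabla\times v)+(\tilde\mu A,v),$$
and let $B:V\to V'$ be the associated operator. For $f\in V'$, the weak form of (1.1) is $BA=f$. With $V_h:=P^{\rm c}(\mathcal T_h)$, the discrete problem is
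$$\text{find }A_h\in V_h\text{ such that}\quad b(A_h,v_h)=f(v_h)\quad\forall v_h\in V_h.\tag{3.1}$$

### 3.2 Harmonic fields and critical contrasts

We treat the two terms of $b$ in parallel, with the following notation.

| case | $\mathsf D$ | $U$ | $U(\mathcal T)$ | $\varrho$ | $(c_1,c_2)$ |
|---|---|---|---|---|---|
| (g) | $\nabla$ | $H^1_0(D)$ | $P^{\rm g}(\mathcal T)$ | $\mu_*$ | $(\mu_1,\mu_2)$ |
| (c) | $\nabla\times$ | $V$ | $P^{\rm c}(\mathcal T)$ | $\kappa_*$ | $(\kappa_1,\kappa_2)$ |

Potentials in $H^1_0$ and in $Y_M$ are scalar-valued in case (g) and vector-valued in case (c). We equip $L^2(D)$ with the inner product $\langle w,w'\rangle:=(\varrho w,w')$ and the norm $\|\cdot\|_\varrho$. Orthogonality always refers to this product. Set
$$W:=\mathsf DU=\mathsf DH^1_0(D),\qquad W_0:=\mathsf DH^1_0(D\setminus\Sigma).$$
By Theorem 2.1, both spaces are closed, and $\mathsf D$ has bounded linear right inverses $\Psi:W\to H^1_0(D)$ and $\Psi_0:W_0\to H^1_0(D\setminus\Sigma)$. Moreover, $W_0$ contains $\mathsf Du$ for every $u\in U$ that vanishes near $\Sigma$.

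Let $P_0$ be the orthogonal projection onto $W_0$. The *harmonic fields* are the members of $W^\Sigma:=W\ominus W_0$. With $1_j$ the indicator function of $D_j$, define
$$t(w,w'):=c_1\langle1_1w,w'\rangle+c_2\langle1_2w,w'\rangle,\qquad w,w'\in W.$$
Multiplication by $1_j$ preserves $W_0$. Hence $W_0$ and $W^\Sigma$ are orthogonal for $t$ as well.

Let $N$ be the compression of $1_2$ to $W^\Sigma$. It is self-adjoint, $0\le N\le1$, and it does not depend on $\mathbf p$. The form $t$ is represented by $c_11_1+c_21_2$ on $W_0$ and by $c_1(1-N)+c_2N$ on $W^\Sigma$. Let $I\subset[0,1]$ be the convex hull of the essential spectrum $\sigma_{\rm ess}(N)$, and set
$$\vartheta(c):=\min_{\lambda\in I}\frac{|(1-\lambda)c_1+\lambda c_2|}{\max(|c_1|,|c_2|)}\in[0,1].$$
The **margin** $\vartheta(\mathbf p)$ is the smaller of the two values obtained in cases (g) and (c). We call $\mathbf p$ **noncritical** if $\vartheta(\mathbf p)>0$. In each case, this excludes one interval of negative values of the contrast $c_2/c_1$.

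### 3.3 Well-posedness

The next result is essentially that of [5]. We include the short proof, since §5 follows the same pattern.

**Theorem 3.1 (Fredholm property).** *The operator $B$ is Fredholm if and only if, in both cases, $(1-\lambda)c_1+\lambda c_2\ne0$ for all $\lambda\in\sigma_{\rm ess}(N)$. Its index is then zero.*

*Proof.* Call a sequence *singular* for a form if it is normalized, weakly null, and its residual tends to zero. There is no such sequence if and only if the associated operator has closed range and finite-dimensional kernel. The kernel of the adjoint of $B$ is the complex conjugate of $\ker B$. So $B$ is Fredholm, with index zero, if and only if $b$ has no singular sequence. By the spectral theorem, the stated condition means that neither form $t$ has one.

Assume this condition, and let $E_n\rightharpoonup0$ with $BE_n\to0$. Write $E_n=\psi_n+\nabla p_n$ as in Theorem 2.1. Then $\psi_n\to0$ in $L^2$ by Rellich's theorem. Testing with gradients gives $\nabla p_n\to0$. Testing with $\Psi w'$ then gives $\nabla\times E_n\to0$. Thus $E_n$ is not singular.

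Conversely, let $\nabla p_n$ be singular in case (g). Then
$$b(\nabla p_n,\psi+\nabla p)=(\tilde\mu\nabla p_n,\psi)+t(\nabla p_n,\nabla p)\to0$$
uniformly for $\psi,p$ bounded in $H^1_0(D)$, so $b$ has a singular sequence. If $w_n$ is singular in case (c), then $\Psi w_n\to0$ in $L^2$, and $\Psi w_n$ is singular for $b$ after normalization. ∎

**Proposition 3.2 (Polyhedral inclusions).** *Assume that $\overline{D_2}\subset D$, that $\Sigma$ is connected, and that $\mu_*=\kappa_*=1$. Then $\sigma_{\rm ess}(N)=I$ in both cases. Hence $B$ is Fredholm if and only if $\mathbf p$ is noncritical.*

*Proof.* We use the following theorem of de León-Contreras and Perfekt [22]: the essential spectrum of the Neumann–Poincaré operator of a Lipschitz polyhedron, in the energy space, is a closed interval. (It is the union of the spectra of the tangent cones, which are intervals containing $0$.)

Let $N_{\rm N}$ and $N_\infty$ be defined like $N$ in case (g), with $H^1_0(D)$ replaced by $H^1(D)$ and by the homogeneous space $\dot H^1(\mathbb R^3)$, respectively. In the latter space, the harmonic fields are the gradients of single layer potentials, and the jump relations identify $N_\infty$ with an affine function of the Neumann–Poincaré operator [21]. So $\sigma_{\rm ess}(N_\infty)$ is an interval.

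By Caccioppoli's inequality, a weakly null sequence of harmonic gradients tends to zero in $L^2$ outside any neighborhood of $\Sigma$. Multiplying the potentials by a cutoff therefore transfers Weyl sequences between $N$, $N_{\rm N}$ and $N_\infty$. These three operators thus have the same essential spectrum, which settles case (g).

In case (c), $W^\perp$ is the space of curl-free fields. Remove from $W$ and from $W^\perp$ the fields supported in $\overline{D_1}$ or in $\overline{D_2}$, by taking orthogonal complements. By Halmos's two-subspace theorem [17], the compression of $1_2$ to the first remainder is unitarily equivalent to the compression of $1-1_2$ to the second. By Theorem 2.1, these remainders agree, up to finite-dimensional spaces, with $W^\Sigma$ and with the space on which $N_{\rm N}$ acts. Hence $\sigma_{\rm ess}(N)=1-\sigma_{\rm ess}(N_{\rm N})$. ∎

## 4. Discrete harmonic fields

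In this section we work in either case, (g) or (c). Let $W(\mathcal T):=\mathsf DU(\mathcal T)$. If $w\in W$ belongs to $P^{\rm c}(\mathcal T)$ in case (g), or to $P^{\rm d}(\mathcal T)$ in case (c), then Theorem 2.2 gives
$$w=\mathsf DJ\Psi w\in W(\mathcal T).\tag{4.1}$$
In particular, $\mathsf D\psi\in W(\mathcal T)$ for every $\psi\in H^1_0(D)$ that is piecewise affine on $\mathcal T$. Set
$$W_h:=W(\mathcal T_h),\qquad W_{0,h}:=W_h\cap W_0,\qquad W_h^\Sigma:=W_h\ominus W_{0,h}.$$
By (4.1), multiplication by $1_j$ preserves $W_{0,h}$. Nodal interpolation of functions in $C_c^\infty(D\setminus\Sigma)$ on $\mathcal T_H$ shows that both $W_{0,h}$ and $\mathsf DY_M$ are asymptotically dense in $W_0$.

The difficulty is that $W_h^\Sigma$ is not a subspace of $W^\Sigma$. On a general mesh, the gap between these spaces need not tend to zero with the mesh size. We show that on recessed meshes it is small when $M$ is large.

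### 4.1 Approximation on each side of the interface

**Lemma 4.1 (Fortin operator).** *There is a power of two $m\ge2$, depending only on $k$, with the following property. For every $M$, there is a linear map $\Pi:H^1_0(D\setminus\Sigma)\to Y_{mM}$ such that $\|\nabla\Pi\psi\|\le C\|\nabla\psi\|$ and*
$$\int_K\nabla(\psi-\Pi\psi)\cdot r=0$$
*for all cells $K$ of $\mathcal T_H^{[M]}$ and all vector polynomials $r$ of degree at most $k$.*

*Proof.* (1) Let $\Pi_1\psi\in Y_M$ be the Clément interpolant of $\psi$ on $\mathcal T_H^{[M]}$, with the nodal values on $\partial D\cup L_M$ set to zero. Each vertex in this set shares a cell with a vertex of a face on which $\psi$ vanishes. The Poincaré and Friedrichs inequalities on patches therefore give
$$\sum_K\Big(h_K^{-2}\|\psi-\Pi_1\psi\|_{L^2(K)}^2+\|\nabla(\psi-\Pi_1\psi)\|_{L^2(K)}^2\Big)\le C\|\nabla\psi\|^2.\tag{4.2}$$

(2) Let $S$ be a face or a cell of $\mathcal T_H^{[M]}$ not contained in $\partial D\cup\Sigma$. Consider the vertices of $\mathcal T_H^{[mM]}$ in $S$ whose barycentric coordinates in $S$ are all at least $2/m$. Let $\mathcal B_S$ be the span of their hat functions. Since $\ell\ge1/M$ at some vertex of $S$, we have $\ell\ge2/(mM)$ at these vertices. Hence $\mathcal B_S\subset Y_{mM}$. The members of $\mathcal B_S$ vanish on all faces of $\mathcal T_H^{[M]}$ other than $S$.

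As $m\to\infty$, the restrictions of $\mathcal B_S$ to $S$ approximate every smooth function with compact support in the relative interior of $S$. So, for $m$ large enough, no nonzero polynomial of degree at most $k$ is orthogonal to $\mathcal B_S$ in $L^2(S)$. By affine invariance, this $m$ depends only on $k$. We obtain a linear map $e\mapsto b_S(e)\in\mathcal B_S$ that preserves the moments on $S$ up to degree $k$. By scaling,
$$h_S^{-1}\|b_S(e)\|+\|\nabla b_S(e)\|\le Ch_S^{-\alpha}\|e\|_{L^2(S)},$$
with $\alpha=\frac12$ for a face and $\alpha=1$ for a cell.

(3) Summing over the faces $F$ and cells $K$ considered in Step (2), set
$$\Pi_2\psi:=\Pi_1\psi+\sum_Fb_F(\psi-\Pi_1\psi),\qquad\Pi\psi:=\Pi_2\psi+\sum_Kb_K(\psi-\Pi_2\psi).$$
Stability follows from (4.2) and the trace inequality. The moments of $\psi-\Pi\psi$ up to degree $k$ vanish on all faces and cells. Integration by parts completes the proof. ∎

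Let $Q_M$ be the orthogonal projection onto $\mathsf DY_M\subset W_0$.

**Lemma 4.2 (Decay with respect to $M$).** *There is $\gamma>0$, independent of $H$ and $M$, such that*
$$\|P_0w-Q_Mw\|_\varrho\le CM^{-\gamma}\|w\|_\varrho$$
*for every field $w$ that is a polynomial of degree at most $k$ on each base cell.*

*Proof.* Set $r:=w-Q_Mw$ and $\varphi_M:=P_0r=P_0w-Q_Mw$, and let $\psi:=\Psi_0\varphi_M$. The field $\varrho r$ is a polynomial of degree at most $k$ on each cell of $\mathcal T_H^{[M]}$. Applying Lemma 4.1 to each component of $\psi$, we obtain
$$\|\varphi_M\|_\varrho^2=\langle r,\mathsf D\psi\rangle=\langle r,\mathsf D\Pi\psi\rangle=\langle Q_{mM}\varphi_M,\mathsf D\Pi\psi\rangle\le C_0\|Q_{mM}\varphi_M\|_\varrho\|\varphi_M\|_\varrho,$$
where $C_0>1$ is independent of $H$ and $M$. Since the spaces are nested, $\varphi_{mM}=\varphi_M-Q_{mM}\varphi_M$. Hence
$$\|\varphi_{mM}\|_\varrho^2\le(1-C_0^{-2})\|\varphi_M\|_\varrho^2 .$$
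The result follows by iteration, because $\|\varphi_M\|_\varrho$ is nonincreasing in $M$ and bounded by $\|w\|_\varrho$. ∎

### 4.2 Coarse representatives

The next lemma is the only place where we use that the triangles on $\Sigma$ are undivided. It is essential that its constant does not depend on $M$.

**Lemma 4.3 (Coarse representative).** *For $H$ small enough and every $w\in W_h$, there is $w_H\in W(\mathcal T_H)$ with $w-w_H\in W_0$ and $\|w_H\|\le C\|w\|$.*

*Proof.* In case (g), $w=\nabla p$, where $p$ is a polynomial on each base face in $\Sigma\cup\partial D$. Let $p_H$ be the Scott–Zhang interpolant [25] of $p$ on $\mathcal T_H$, defined using such faces for the nodes on $\Sigma\cup\partial D$. Then $p_H=p$ on $\Sigma\cup\partial D$, and we take $w_H:=\nabla p_H$. We now treat case (c).

(1) Let $z:=\Psi w$, let $z_H\in H^1_0(D)$ be its piecewise affine Scott–Zhang interpolant on $\mathcal T_H$, and set $y:=z-z_H$. On each base face $F\subset\Sigma$, the normal trace $g:=(\nabla\times y)\cdot n$ is a polynomial of degree at most $k$.

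Let $K$ be a base cell containing $F$. Extend $g$ polynomially to $K$, and multiply it by the cubic bubble of $F$. Testing the divergence-free field $\nabla\times y$ with the gradient of this product gives $H_F\|g\|_{L^2(F)}^2\le C\|\nabla\times y\|^2_{L^2(K)}$. With the interpolation estimates, this yields
$$\sum_{F\subset\Sigma}\Big(H_F\|g\|^2_{L^2(F)}+H_F^{-1}\|y\|_{L^2(F)}^2\Big)\le C\|w\|^2.\tag{4.3}$$

(2) Let $a\in\Sigma$ be a base vertex, with hat function $\lambda_a$. Let $\sigma_a$ be its star in $\Sigma$, which is a triangulated disc of diameter $H_a$. On $\Sigma$ we have
$$(\nabla\times(\lambda_ay))\cdot n=\lambda_ag+(\nabla\lambda_a\times y)\cdot n .$$
This function is supported in $\sigma_a$. It has zero mean, by the divergence theorem in $D_2$ and because $y=0$ on $\partial D$. Let $g_a$ be its facewise $L^2$-projection onto polynomials of degree $k$. Then $g_a$ has zero mean, and $\sum_ag_a=g$.

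The two-dimensional finite element complex with boundary conditions is exact on $\sigma_a$. Hence there is $y_a\in P^{\rm c}(\mathcal T_H)$ with $(\nabla\times y_a)\cdot n=g_a$ on $\Sigma$, whose only nonzero degrees of freedom lie on the faces and interior edges of $\sigma_a$. Since the stars have finitely many combinatorial types, scaling gives
$$\|\nabla\times y_a\|^2\le CH_a\|g_a\|_{L^2(\sigma_a)}^2 .$$
Set $w_H':=\nabla\times(z_H+\sum_ay_a)\in W(\mathcal T_H)$. This field has the same normal trace as $w$ on $\Sigma$, and $\|w_H'\|\le C\|w\|$ by (4.3).

(3) Let $Z$ be the space of fields that are divergence-free with zero normal trace in both $D_1$ and $D_2$. Then $w-w_H'\in Z$. By Theorem 2.1, $Z=W_0\oplus Z_1$ with $\dim Z_1<\infty$.

Apply the projection $J^{\rm d}$ of the base mesh separately on each component of $D_1$ and $D_2$. It maps $Z_1$ into $Z\cap P^{\rm d}(\mathcal T_H)$ and converges to the identity on $Z_1$. Thus $Z=W_0\oplus J^{\rm d}Z_1$ for small $H$, with uniformly bounded projections. Write $w-w_H'=w^0+u_H$ accordingly, and set $w_H:=w_H'+u_H$. Then $w_H=w-w^0$ belongs to $W\cap P^{\rm d}(\mathcal T_H)$, and hence to $W(\mathcal T_H)$ by (4.1). ∎

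### 4.3 The main estimate

**Theorem 4.4 (Discrete harmonic fields are almost harmonic).** *There are $C_1,\gamma>0$, depending only on $D_1$, $D_2$, $\mu_*$, $\kappa_*$, $k$ and the shape-regularity of the base meshes, such that the following holds with $\delta_M:=C_1M^{-\gamma}$. For all $M$ and $\rho$, every bounded, weakly null sequence $w_h\in W_h^\Sigma$ satisfies*
$$\|P_0w_h\|_\varrho\le\delta_M\|w_h\|_\varrho+o(1).$$

*Proof.* (1) Set $w:=w_h-P_0w_h\in W^\Sigma$. This sequence is weakly null. Let $w_H$ be the coarse representative of $w_h$, and set $r:=w_H-Q_Mw_H$. By Lemma 2.3 and (4.1), $r\in W(\mathcal T_H^{M,\infty})$. Since $r-w_h\in W_0$, we have
$$r-w=P_0r=P_0w_H-Q_Mw_H .$$
Lemmas 4.2 and 4.3 give
$$\|r-w\|_\varrho\le\delta_M\|w_h\|_\varrho.\tag{4.4}$$
Moreover, $r-w$ belongs to $W_0$ and is orthogonal to the asymptotically dense subspaces $\mathsf DY_M$. Hence $r-w\rightharpoonup0$, and so $r\rightharpoonup0$.

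(2) We now move $r$ to the mesh $\mathcal T_h$. If $\rho=\infty$, set $\tilde r:=r$ and go to Step (3). Otherwise, let $0\le\chi\le1$ be smooth, equal to $1$ near $\Sigma$, and supported within distance $\rho/2$ of $\Sigma$.

Let $J$ and $\mathcal I$ be the commuting projection and the canonical interpolation operator on $\mathcal T_H^{M,\infty}$. Set $v:=J\Psi r$. Then $\mathsf Dv=r$, and $\|v\|\le C_M\|\Psi r\|\to0$ by Rellich's theorem. Set $\tilde r:=\mathsf D\mathcal I(\chi v)$. The function $\mathcal I(\chi v)$ is supported in the near cells, so $\tilde r\in W_h$. For small $H$, the function $\mathcal I((\chi-1)v)$ vanishes near $\Sigma$, so $\tilde r-r\in W_0$.

On a cell $T$, let $\chi_T$ be a value of $\chi$. Then $\mathcal I(\chi v)=\chi_Tv+\mathcal I((\chi-\chi_T)v)$ on $T$, and inverse inequalities give
$$\|\tilde r-\chi r\|\le C_M\|\nabla\chi\|_{L^\infty}\big(\|v\|+H\|r\|\big)\to0 .$$
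Next, let $\zeta:=(1-\chi)^2$. Since $\mathsf D(\zeta\Psi w)\in W_0$ and $w\in W^\Sigma$, we have
$$\|(1-\chi)w\|_\varrho^2=\langle w,\zeta w-\mathsf D(\zeta\Psi w)\rangle\le C\|\nabla\zeta\|_{L^\infty}\|w\|\,\|\Psi w\|\to0 .$$
It follows that $\tilde r-w=\chi(r-w)+o(1)$ in $L^2$.

(3) For every $\rho$, we have found $\tilde r\in W_h$ with $\tilde r-w_h\in W_{0,h}$ and, by (4.4),
$$\|\tilde r-w\|_\varrho\le\delta_M\|w_h\|_\varrho+o(1).$$
Since $w_h$ is orthogonal to $W_{0,h}\subset W_0$, so is $P_0w_h$. The decomposition $\tilde r-w=P_0w_h+(\tilde r-w_h)$ is therefore orthogonal, and $\|P_0w_h\|_\varrho\le\|\tilde r-w\|_\varrho$. ∎

**Remark 4.5 (Related techniques).** Using a surface mesh coarser than the volume mesh recalls Babuška's condition for Lagrange multipliers [3]. The contraction in Lemma 4.2 is the mechanism behind the interior node property of Morin, Nochetto and Siebert [23]. Lemma 4.3 is a discrete extension result of the kind proved in [2, 15], and its localization by hat functions comes from flux equilibration [7]. What is needed here, and what the recessed layer provides, is an extension whose energy is within a factor close to one of the minimum.

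## 5. Coercivity revisited

For $\vartheta_0\in(0,1]$, let $M_0(\vartheta_0)\ge2$ be the smallest power of two such that $4\delta_M^2\le\vartheta_0$ for all $M\ge M_0(\vartheta_0)$, in both cases. Thus $M_0(\vartheta_0)\le C\vartheta_0^{-1/(2\gamma)}$.

### 5.1 Stability

**Lemma 5.1 (Stability on weakly null sequences).** *Assume $\vartheta(c)\ge\vartheta_0>0$ and $M\ge M_0(\vartheta_0)$. Set $c_\flat:=\min_j|c_j|$ and $c_\sharp:=\max_j|c_j|$. Every bounded, weakly null sequence $w_h\in W_h$ satisfies*
$$\limsup\|w_h\|_\varrho\le\Big(\frac1{c_\flat}+\frac2{\vartheta_0c_\sharp}\Big)R,\qquad R:=\limsup\ \sup_{0\neq w'\in W_h}\frac{|t(w_h,w')|}{\|w'\|_\varrho}.$$

*Proof.* Write $w_h=w_h^0+w_h^\Sigma$ with $w_h^0\in W_{0,h}$ and $w^\Sigma_h\in W_h^\Sigma$. The orthogonal projections onto $W_{0,h}$ converge strongly to $P_0$, so both parts are weakly null. The splitting is orthogonal for $t$, because $1_jW_{0,h}\subset W_{0,h}$. Testing with $\sum_j\bar c_j^{\,-1}1_jw_h^0$ gives $\limsup\|w_h^0\|_\varrho\le R/c_\flat$.

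Now take a subsequence along which $\|w_h^\Sigma\|_\varrho\to s>0$. Write $w_h^\Sigma=w+\varphi$ with $\varphi:=P_0w_h^\Sigma$ and $w\in W^\Sigma$. Then
$$t(w_h,w_h^\Sigma)=t(w,w)+t(\varphi,\varphi),$$
$$t(w,w)=\big((1-\lambda)c_1+\lambda c_2\big)\|w\|_\varrho^2,\qquad\lambda:=\frac{\langle Nw,w\rangle}{\|w\|_\varrho^2}.$$
By Theorem 4.4, $\|\varphi\|_\varrho^2\le\delta_M^2s^2+o(1)$, and hence $\|w\|^2_\varrho\ge(1-\delta_M^2)s^2-o(1)$.

The spectral projection of $N$ onto the complement of any neighborhood of $I$ has finite rank. Since $w\rightharpoonup0$, it follows that $\mathrm{dist}(\lambda,I)\to0$. Therefore
$$Rs\ge c_\sharp s^2\big(\vartheta_0(1-\delta_M^2)-\delta_M^2\big)\ge\tfrac12\vartheta_0c_\sharp s^2 .$$
This bounds $\limsup\|w_h^\Sigma\|_\varrho$ by $2R/(\vartheta_0c_\sharp)$. ∎

In view of §6, we allow a compact perturbation of $B$. For problem (3.1), take $F=0$.

**Theorem 5.2 (Inf-sup stability).** *Let $F:V\to V'$ be compact. Let $\mathcal K\subset(\mathbb C\setminus\{0\})^4$ be a compact set of parameters on which $\vartheta(\mathbf p)\ge\vartheta_0>0$ and $B+F$ is injective. There is $\beta_*>0$, independent of the meshes and of $k$, $M$ and $\rho$, with the following property. For every $M\ge M_0(\vartheta_0)$ and every $\rho>0$, there is $H_0>0$ such that*
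$$\|(B+F)A_h\|_{V_h'}\ge\beta_*\|A_h\|_V\qquad\forall A_h\in V_h,\quad\forall\mathbf p\in\mathcal K,\quad\forall H\le H_0 .$$

*Proof.* By Theorem 3.1 and the compactness of $\mathcal K$, the operator $B+F$ is invertible on $\mathcal K$, with inverse bounded by some $\beta^{-1}$.

Take any sequence $H\to0$, parameters $\mathbf p_H\in\mathcal K$, and $A_h\in V_h$ with $\|A_h\|_V=1$ and $\|(B+F)A_h\|_{V_h'}\to R$. It suffices to show that $1\le C_*R$, where $C_*$ depends only on the continuous problem and on $\mathcal K$. We can then take $\beta_*:=1/(2C_*)$. Passing to a subsequence, we may assume that $\mathbf p_H$ converges, and we replace it by its limit. We may also assume that $A_h\rightharpoonup A$ in $V$.

(1) Since the spaces $V_h$ are asymptotically dense in $V$, we have $\|(B+F)A\|_{V'}\le R$. Hence $\|A\|_V\le R/\beta$. Choose $\tilde A_h\in V_h$ converging to $A$ in $V$, and set $E_h:=A_h-\tilde A_h$. Then $E_h\rightharpoonup0$ and $FE_h\to0$, so
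$$\limsup\|BE_h\|_{V_h'}\le2R.\tag{5.1}$$

(2) Write $E_h=\psi+\nabla p$ as in Theorem 2.1, and apply the commuting projections on $\mathcal T_h$:
$$E_h=J\psi+\nabla p_h,\qquad p_h:=Jp\in P^{\rm g}(\mathcal T_h).$$
By Rellich's theorem, $\|J\psi\|\le C_M\|\psi\|\to0$. Hence $\nabla p_h\rightharpoonup0$. For $q_h\in P^{\rm g}(\mathcal T_h)$, the form $t$ of case (g) satisfies
$$t(\nabla p_h,\nabla q_h)=b(E_h,\nabla q_h)-(\tilde\mu J\psi,\nabla q_h).$$
Lemma 5.1 and (5.1) give $\limsup\|E_h\|=\limsup\|\nabla p_h\|\le CR$.

(3) For $w'\in\nabla\times V_h$, set $v_h:=J\Psi w'\in V_h$. Then $\nabla\times v_h=w'$, and $\|v_h\|\le(C+C_MH)\|w'\|$ by Theorem 2.2. The form $t$ of case (c) satisfies
$$t(\nabla\times E_h,w')=b(E_h,v_h)-(\tilde\mu E_h,v_h).$$
Lemma 5.1, (5.1) and Step (2) give $\limsup\|\nabla\times E_h\|\le CR$.

Altogether, $1\le\|A\|_V+\limsup\|E_h\|_V\le C_*R$. The constants $C_M$ multiply only terms that tend to zero, so they do not enter $C_*$. ∎

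### 5.2 Error analysis in the $H(\mathrm{curl})$-norm

**Theorem 5.3 (Error estimate).** *Let the assumptions of Theorem 5.2 hold with $F=0$, and let $H\le H_0$. For all $\mathbf p\in\mathcal K$ and $f\in V'$, problem (3.1) has a unique solution, and*
$$\|A-A_h\|_V\le\Big(1+\frac{\|B\|}{\beta_*}\Big)\inf_{v_h\in V_h}\|A-v_h\|_V .$$
*In particular, $A_h\to A$ in $V$. If $A$ and $\nabla\times A$ belong to $H^s(D)$ for some $s\in(0,\frac12)$, then*
$$\|A-A_h\|_V\le CH^s\big(\|A\|_{H^s(D)}+\|\nabla\times A\|_{H^s(D)}\big).$$

*Proof.* The first bound follows from Theorem 5.2 and Galerkin orthogonality. For the second, we use $P^{\rm c}(\mathcal T_H)\subset V_h$ and the best-approximation estimate of [14, §3.5] on the base mesh. ∎

The set $\mathcal K$ may contain both lossy and lossless materials. The estimates are therefore uniform as the losses vanish.

**Corollary 5.4 (Sharpness).** *Under the assumptions of Proposition 3.2, the following statements are equivalent for every $\mathbf p\in(\mathbb C\setminus\{0\})^4$.*

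1. *The operator $B:V\to V'$ is an isomorphism.*
2. *For all sufficiently large $M$ and all $\rho>0$, the discrete inf-sup constants of (3.1) stay bounded away from zero as $H\to0$.*

*Proof.* If $B$ is an isomorphism, then $\mathbf p$ is noncritical by Proposition 3.2, and Theorem 5.2 applies. Conversely, uniform discrete stability and density imply that $B$ is bounded below. Then $b$ has no singular sequence, so $B$ is injective and Fredholm of index zero. ∎

**Remark 5.5 (One mesh sequence for all contrasts).** Exhaust the open set of noncritical parameters for which $B$ is injective by increasing compact sets $\mathcal K_j$. Choose $M_j\to\infty$ admissible for $\mathcal K_j$, and set $\rho_j:=M_j^{-4}$. Choose $H_j\le\rho_j$, decreasing to zero, below the thresholds of Theorem 5.2 for $\mathcal K_1,\dots,\mathcal K_j$. Use $(M_j,\rho_j)$ when $H_{j+1}<H\le H_j$.

Since $\beta_*$ does not depend on $M$ and $\rho$, the resulting sequence is asymptotically stable on every $\mathcal K_j$. It is no longer shape-regular, but Theorem 5.3 still holds. For quasi-uniform base meshes, Lemma 2.3 gives $\#\mathcal T_h/\#\mathcal T_H\to1$.

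**Remark 5.6 (Scalar problems).** Step (1) of the proof of Theorem 5.2 and Lemma 5.1 in case (g) also apply to $-\nabla\cdot(\tilde\mu\nabla u)=f$ with Dirichlet conditions. Lagrange elements on recessed meshes are thus asymptotically quasi-optimal whenever this problem is injective, $\vartheta(\mu_1,\mu_2)>0$, and $M$ is large enough. This is a three-dimensional counterpart of the main result of [4], with no condition on the angles.

**Remark 5.7 (Limitations).** The thresholds $M_0$ and $H_0$ are not explicit. The cells in the layer become flatter as the contrast approaches the critical interval, and we do not know whether this can be avoided. Outside the setting of Proposition 3.2, $\sigma_{\rm ess}(N)$ may have gaps, and contrasts in such gaps are not covered.

## 6. Eigenvalue problems in dispersive media

In a Drude or Lorentz material, the coefficients depend on the frequency and change sign with it. Let $\omega\mapsto\mathbf p(\omega)\in(\mathbb C\setminus\{0\})^4$ be holomorphic on a connected open set $\mathcal O\subset\mathbb C$. Assume that $\vartheta(\mathbf p(\omega))\ge\vartheta_0>0$ on $\mathcal O$, and that $B(\omega)$ is injective for at least one $\omega$.

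By Theorem 3.1 and the analytic Fredholm theorem, the eigenvalues of $B(\cdot)$ in $\mathcal O$ are isolated and have finite algebraic multiplicity. The discrete eigenvalues are the zeros of $\det B_h(\omega)$, where $B_h(\omega)$ is the matrix of (3.1).

**Theorem 6.1 (Spectral correctness).** *Let $M\ge M_0(\vartheta_0)$ and $\rho>0$.*

1. *A compact subset of $\mathcal O$ that contains no eigenvalue contains no discrete eigenvalue for small $H$.*
2. *Let $\omega_0\in\mathcal O$ be an eigenvalue of algebraic multiplicity $\nu$. Every sufficiently small disc centered at $\omega_0$ contains exactly $\nu$ discrete eigenvalues, counted with multiplicity, for small $H$.*

*Proof.* The first assertion is Theorem 5.2 with $F=0$.

For the second, let $e_1,\dots,e_n$ be a basis of $\ker B(\omega_0)$, and let $f_1,\dots,f_n$ span a complement of the range of $B(\omega_0)$. Set $F:=\sum_i(\cdot,e_i)_Vf_i$. Then $B(\omega)+F$ is invertible at $\omega_0$, and hence on a closed disc around $\omega_0$.

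Let $u_j(\omega):=(B(\omega)+F)^{-1}f_j$, and let $u_{j,h}(\omega)$ be its Galerkin approximation. By Theorem 5.2, for small $H$ the function $u_{j,h}$ is well defined and holomorphic on the disc, and it converges uniformly to $u_j$. Define
$$\Delta(\omega):=\det\big(\delta_{ij}-(u_j(\omega),e_i)_V\big),\qquad\Delta_h(\omega):=\det\big(\delta_{ij}-(u_{j,h}(\omega),e_i)_V\big).$$
Since $B=(B+F)\big(1-(B+F)^{-1}F\big)$, the function $\Delta$ vanishes to order $\nu$ at $\omega_0$; see Gohberg and Sigal [16]. In the same way, $\det B_h=\det(B_h+F_h)\,\Delta_h$, where $F_h$ is the Galerkin matrix of $F$, and the first factor does not vanish on the disc. Since $\Delta_h\to\Delta$ uniformly, Hurwitz's theorem concludes the proof. ∎

**Remark 6.2 (Regular approximation).** Deducing spectral correctness from stability under compact perturbations is classical; see Karma [26], and Halla [18] for dispersive Maxwell problems. The contribution of the present paper is to establish this stability for edge elements in three dimensions. In the setting of Proposition 3.2, it holds on every compact set of frequencies at which the continuous problem is Fredholm.
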